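\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Pc}{\Psi^{\mathrm{comp}}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tP}{\widetilde P}

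\title[Weyl law for normally hyperbolic trapping]
{A short proof of the Weyl law\\ for normally hyperbolic trapped sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dyatlov's Weyl law for the first band of resonances
generated by a normally hyperbolic trapped set, and of his resolvent bound in the
two adjacent strips. A subprincipal deformation, which does not change the
leading term of the counting function, puts the operator in a normal form. The
resonances of the deformed operator are then counted by cyclicity of the trace.
The argument needs finite smoothness of the incoming and outgoing tails, but not
$r$-normal hyperbolicity.
\end{abstract}

\maketitle

\addtocounter{section}{1}

By the Weyl law, a self-adjoint semiclassical operator on a compact
$n$-dimensional manifold has one eigenvalue for each $(2\pi h)^n$ of phase space
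volume. On a noncompact manifold eigenvalues are replaced by resonances, and the
long-living ones are produced by the trapped set $K$ of the classical flow. If $K$
is a symplectic manifold of dimension $2n-2$, one expects them to form bands, each
with one resonance for each $(2\pi h)^{n-1}$ of the volume of $K$.

Dyatlov~\cite{Dy15} proved this for the first band when $K$ is $r$-normally
hyperbolic and the normal expansion rates are pinched. His proof develops a
calculus of Fourier integral operators for a degenerate canonical relation,
constructs in it a projector commuting with the operator to all orders, and uses the
projector to set up a Grushin problem. We give a proof with none of these three steps.
Its microlocal tools are the pseudodifferential calculus and Egorov's theorem.

\smallsection{Setup}
We use the abstract framework of~\cite{Dy15}, recalled in full
in~\S\ref{s:assumptions}. It consists of a holomorphic family of Fredholm operators
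$\cP(\omega):\cH_1\to\cH_2$ on an $n$-dimensional manifold $X$, considered in the
rectangle
\begin{equation}\label{e:D}
\cD=\{\Re\omega\in I,\ |\Im\omega|\le C_0h\},\qquad I=[\alpha_0,\alpha_1].
\end{equation}
Examples are $h^2\Delta+V-\omega^2$ on $\mathbb R^n$ after complex scaling, and
Laplacians on even asymptotically hyperbolic manifolds~\cite[\S\S4.3--4.4]{Dy15}.
The poles of $\cR(\omega)=\cP(\omega)^{-1}$ in $\cD$ are the \emph{resonances}.
A pole $\omega_0$ is counted with multiplicity
\begin{equation}\label{e:mult}
\frac1{2\pi i}\Tr\oint_{\omega_0}\cR(\omega)\,\partial_\omega\cP(\omega)\,d\omega .
\end{equation}

The classical Hamiltonian is denoted by $p$; in the first example
$p=\sqrt{|\xi|^2+V}$. We assume that its outgoing and incoming tails $\Gamma_\pm$
are $C^r$ hypersurfaces, with $r$ large depending only on $n$, which meet
transversely along a symplectic trapped set $K$. The extreme expansion rates
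normal to $K$ are $0<\nu_{\min}\le\nu_{\max}$; see~\S\ref{s:dynamics}.

\smallsection{Distribution of resonances}
Fix $\varepsilon\in(0,\nu_{\min})$ and put
$$
\nu_-=-\tfrac12(\nu_{\max}+\varepsilon),\qquad
\nu_+=-\tfrac12(\nu_{\min}-\varepsilon).
$$

\begin{theo}\label{t:gaps}
Under the assumptions of \S\S\ref{s:assumptions} and~\ref{s:dynamics}, if $h$ is
small and
\begin{equation}\label{e:gaps}
\omega\in\cD,\qquad
h^{-1}\Im\omega\in[-(\nu_{\min}-\varepsilon),0]\setminus(\nu_-,\nu_+),
\end{equation}
then $\cP(\omega)$ is invertible and
$\|\cR(\omega)\|_{\cH_2\to\cH_1}\le Ch^{-2}$.
\end{theo}

\begin{theo}\label{t:weyl}
Assume in addition the pinching condition
$\nu_{\max}+\varepsilon<2(\nu_{\min}-\varepsilon)$, and that the band
$I+ih[\nu_-,\nu_+]$ lies in the region $\cD$ where resonances are defined. Let
$[\alpha_0',\alpha_1']\subset(\alpha_0,\alpha_1)$ be such that the sets
$K\cap p^{-1}(\alpha_j')$ have measure zero in $K$. Then the number of resonances
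in $[\alpha_0',\alpha_1']+ih[\nu_-,\nu_+]$ is
$$
(2\pi h)^{1-n}\Big(\Vol_\sigma\big(K\cap p^{-1}([\alpha_0',\alpha_1'])\big)+o(1)\Big)
\quad\text{as }h\to0,
$$
where $\Vol_\sigma$ is the symplectic volume on $K$.
\end{theo}

These are Theorems 1 and 2 of~\cite{Dy15} with one hypothesis removed: we do not
ask that $\nu_{\min}>r\mu_{\max}$, where $\mu_{\max}$ is the maximal expansion rate
along $K$. That condition is still what makes the regularity of $\Gamma_\pm$
stable under perturbations. We do not reprove the description of the projector and of
the resonant states given in Theorems 3 and 4 of~\cite{Dy15}.

\smallsection{Related work}
The first resonance free strip for normally hyperbolic trapping was studied by
G\'erard--Sj\"ostrand~\cite{GS}, Wunsch--Zworski~\cite{WZ} and
Nonnenmacher--Zworski~\cite{NZ}. Bands with Weyl laws were obtained by
Sj\"ostrand--Zworski~\cite{SZ99} for convex obstacles and by
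Faure--Tsujii~\cite{FT13,FT21} for contact Anosov flows. The latter work uses wave packet
transforms and allows tails of H\"older regularity, which are beyond our method.

The closest predecessor of this paper is Dyatlov's article~\cite{Dy16}. It obtains
resonance free strips without a projector, by commuting the equation with a quantized
defining function of $\Gamma_+$ and studying defect measures. It uses $r$-normal
hyperbolicity below the first band and does not give the Weyl law. Our proof of
Theorem~\ref{t:gaps} is a variant of its argument for the first strip; see
Ceki\'c--Guillarmou~\cite{CG} for a related treatment of the second strip for Anosov flows.

Several other ingredients are borrowed, although we prove them here. The reductions
of~\S\ref{s:consequences} follow \cite[\S4.2]{Dy15} and \cite[\S2]{Dy16}. The
averaging in Lemma~\ref{l:coordinates} is from \cite{WZ} and \cite[\S5.3]{Dy15},
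and counting zeros against an almost analytic function is from
\cite[\S11]{Dy15}. The commutator $\Phi$ of~\S\ref{s:trace} is a quantum flux, as
in Sj\"ostrand--Zworski~\cite{SZ02}, and Lemma~\ref{l:trace} is the leading term of the
classical short time trace formula~\cite{Ho,DS}. That lower order
non-self-adjoint terms do not affect Weyl asymptotics is familiar from
Markus--Matsaev~\cite{MM} and Sj\"ostrand~\cite{Sj}. What we add is the deformation
argument and the trace computation described next.

\section{Outline of the paper}

\subsection{Ideas of the proofs}
Consider the model $P=y\,hD_y-ih/2$ on $\mathbb R$ and put $\Theta=hD_y$. Since
$\Theta P=(P-ih)\Theta$ and $P-ih$ has no resonances in the first band, the
projector $\Pi$ for that band satisfies $\Theta\Pi=0$. In fact $\Pi f=f(0)$ projects onto
the constants. Another projector onto the constants is $Gf=\int\theta'f\,dy$, where
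$\theta$ is a smooth step function. Two projectors with the same range have the same trace:
$$
\Tr\Pi=\Tr G\Pi=\Tr\Pi G=\Tr G .
$$
In general we let $\Pi$ be a contour integral of the resolvent, so that there is
nothing to construct and $\Tr\Pi$ counts resonances. For $G$ we take
$\int e^{-is\Theta/h}\,ds\,\frac ih[\Theta,\theta]$, whose trace is easy to find.
The point is that $G$ need not commute with $P$.

This argument needs an operator $\Theta$ which intertwines to high order in $h$.
To obtain one by correcting $\Theta$, one has to solve transport equations along $H_p$ for
infinite time, and this is where \cite{Dy15,Dy16} use $r$-normal hyperbolicity. We
correct $P$ instead, to $P+hW_0$ with $\sigma(W_0)|_K=0$. This only requires
integration along short curves transverse to $K$.

To return to $P$, we note that the operators $P+zhW_0$, $z\in\mathbb C$, all have
the same resonance free strips. Their smoothed counting function is holomorphic in
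$z$ and almost real. Hence it is almost constant.

\subsection{Structure of the paper}
In \S\ref{s:prelim} we fix the calculus and in \S\ref{s:framework} we deal with
spatial infinity. The normal form is constructed in \S\ref{s:nh}, and
Theorem~\ref{t:gaps} is proved in \S\ref{s:resolvent}. We compute the trace in
\S\ref{s:trace} and prove Theorem~\ref{t:weyl} in \S\ref{s:weyl}.

\section{Semiclassical preliminaries}\label{s:prelim}

Since $\Gamma_\pm$ are only $C^r$, our symbols have finite smoothness. We call a
function \emph{regular} if it is $C^k$, and a quantity \emph{negligible} if it is
$O(h^k)$. Here $k$ depends only on $n$ and $r$, tends to infinity with $r$, and may
decrease from one step to the next. We write $A\equiv B$ if $A-B$ is negligible in
norm. Negligible terms are only ever multiplied by powers of $h^{-1}$ with exponents
depending on $n$, and at the end we need only one value of $k$. This determines $r=r(n)$.

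Fix a properly supported quantization $\Op$ on $X$ with $\Op(1)=1$ which takes real
symbols to self-adjoint operators. Let $\Psi$ be the class of operators
$A\equiv\sum_{j<k}h^j\Op(a_j)$ on $L^2(X)$, with $a_j$ regular and constant outside
a compact subset of $T^*X$. Put $\sigma(A)=a_0$ and $\WF(A)=\bigcup_j\supp a_j$. We say that $A$ is
\emph{microlocalized in} $V$ if $\WF(A)\subset V$, and that $A\equiv B$ \emph{on} $V$
if $\WF(A-B)\cap V=\emptyset$. The subclass $\Pc$ consists of the operators with compact
$\WF(A)$ whose remainder is negligible in trace norm.

We use the following standard facts; see \cite[Chapters 4, 5, 11, 14]{Zw} and
\cite[Chapters~7--9]{DS}.

\smallskip\noindent
\emph{Calculus.} $\Psi$ is a $*$-algebra and $\Pc$ is an ideal in it. The terms in
the expansion of a product are local in the symbols, and
$$
\sigma(AB)=\sigma(A)\sigma(B),\qquad
\sigma\big(\tfrac ih[A,B]\big)=H_{\sigma(A)}\sigma(B),\qquad \|A\|=O(1).
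$$
For $A\in\Pc$ we have $\|A\|_{\Tr}=O(h^{-n})$ and
$(2\pi h)^n\Tr A\to\int_{T^*X}\sigma(A)$. The remainder after $k$ terms of
these expansions is controlled by a number of derivatives depending only on $n$ and
$k$, so they hold for regular symbols. They give in the usual way
partitions of unity, elliptic parametrices, and positivity for small $h$ of
self-adjoint operators with positive principal symbol.

\smallskip\noindent
\emph{Egorov's theorem.} Let $T\in\Pc$ have real principal symbol and let $t$ be
bounded. Then $e^{-itT/h}$ is uniformly bounded. For $A\in\Pc$ the operator
$e^{itT/h}Ae^{-itT/h}$ is in $\Pc$ and is microlocalized in
$e^{-tH_{\sigma(T)}}(\WF(A))$. The usual proof, by transport equations and
Duhamel's formula, uses only the calculus above and $T-T^*=O(h)$.

\smallskip\noindent
\emph{Defect measures.} A bounded sequence $v(h)\in L^2$, $h\to0$, has a subsequence
along which $\langle Av,v\rangle\to\int\sigma(A)\,d\mu$ for all $A\in\Pc$, where
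$\mu\ge0$ is a finite measure.

\smallskip
If $A\in\Pc$, $M$ is polynomially bounded in $h$, and $AM\equiv0$, then $AM$ is
negligible in trace norm: multiply on the left by an element of $\Pc$ equal
to 1 near $\WF(A)$. The same holds for $MA$. This justifies taking traces in the
identities below.

For $\chi\in C_0^\infty(\mathbb R)$, let $\tilde\chi\in C_0^\infty(\mathbb C)$ be an
extension with $\bar\partial\tilde\chi=O(|\Im\omega|^\infty)$, supported where
$\Re\omega$ is near $\supp\chi$. Lebesgue measure on $\mathbb C$ is denoted by $dL$.

\begin{lemm}\label{l:functional}
Let $T\in\Psi$ have real principal symbol $\tau$, and let
$\|(T-\omega)^{-1}\|\le C/|\Im\omega|$ outside a strip
$\Sigma=\{-ah\le\Im\omega\le0\}$, $a\ge0$. Then
$$
\chi(T):=\frac1\pi\int_{\mathbb C\setminus\Sigma}
\bar\partial\tilde\chi(\omega)\,(T-\omega)^{-1}\,dL(\omega)
$$
lies in $\Psi$. Its principal symbol is $\chi(\tau)$, and its other symbols are
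combinations of the $\chi^{(l)}(\tau)$, $l\ge1$. If $A\in\Psi$ and $[A,T]\equiv0$ on an
open set, then $[A,\chi(T)]\equiv0$ there.
\end{lemm}

\begin{proof}
This is the Helffer--Sj\"ostrand argument. For bounded $\omega\notin\Sigma$ the
elliptic construction gives
$(T-\omega)^{-1}=\sum_{j<k}h^j\Op(b_j)+O(h^k|\Im\omega|^{-m})$ for some $m$. Here
$b_0=(\tau-\omega)^{-1}$, and the other $b_j$ are combinations of the $b_0^{l+1}$,
$l\ge1$, with regular coefficients. Integrate, using that
$\pi^{-1}\int_{\mathbb C}\bar\partial\tilde\chi\,b_0^{l+1}\,dL=(-1)^l\chi^{(l)}(\tau)/l!$
and that $\Sigma$ contributes $O(h^\infty)$ to this integral. For the last statement
insert the same expansion in
$[A,(T-\omega)^{-1}]=(T-\omega)^{-1}[T,A](T-\omega)^{-1}$.
\end{proof}

\section{Abstract framework near infinity}\label{s:framework}

\subsection{General assumptions}\label{s:assumptions}
These are the hypotheses of \cite[\S4.1]{Dy15}. The pseudodifferential operators in
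them have smooth classical symbols, and estimates are uniform in $\omega\in\cD$.

\begin{enumerate}
\item[(A1)] $X$ is an $n$-manifold without boundary, with a volume form. The
operators $\cP(\omega)$ are properly supported, pseudodifferential, and holomorphic
in $\omega\in\Omega$. Here $\Omega\subset\mathbb C$ is open and simply connected, and
$\Omega\cap\mathbb R$ is an interval containing $I$.

\item[(A2)] The Hilbert spaces $\cH_j$ satisfy
$H^N_{h,\mathrm{comp}}\subset\cH_j\subset H^{-N}_{h,\mathrm{loc}}$ for some $N$, with
embeddings of norm $O(h^{-N})$. The operator $\cP(\omega):\cH_1\to\cH_2$ has norm
$O(1)$ and is Fredholm of index zero for $\omega\in\cD$.

\item[(A3)] There is a bounded open set $\cU'\subset T^*X$ such that compactly
supported pseudodifferential operators compactly microlocalized in $\cU'$ are $O(1)$
as maps $L^2\to\cH_j$ and $\cH_j\to L^2$. For real $\omega$,
$\cP(\omega)^*=\cP(\omega)+O(h^\infty)$ microlocally on $\cU'$. For $\rho\in\cU'$,
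the principal symbol $\mathbf p(\rho,\cdot)$ of $\cP$ has exactly one zero $p(\rho)$
in $\Omega$. This zero is real, and $\partial_\omega\mathbf p<0$ there.

\item[(A4)] There is an open set $\cU\Subset\cU'$ with convex closure: a segment of a
trajectory of $H_p$ in $\cU'$ with endpoints in $\overline\cU$ lies in
$\overline\cU$. Define
$$
\Gamma_\pm=\{\rho: e^{\mp tH_p}(\rho)\in\overline\cU\text{ for all }t\ge0\},\qquad
K=\Gamma_+\cap\Gamma_-,
$$
and let $\Gamma_\pm^I$, $K^I$ be the intersections of these compact sets with
$p^{-1}(I)$. Then $\emptyset\ne K^I\subset\cU$.

\item[(A5)] For some compactly supported pseudodifferential operator $\cQ$
microlocalized in $\cU$, the inverse $\cR'(\omega)=(\cP(\omega)-i\cQ)^{-1}$ exists
on $\cD$ and has norm $O(h^{-1})$. It is outgoing: for $A,B$ microlocalized in
$\cU'$, we have $A\cR'B=O(h^\infty)$ unless a trajectory of $H_p$ in $\cU'$ goes from
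$\WF(B)$ to $\WF(A)$ in some time $t\ge0$.
\end{enumerate}

\subsection{Consequences of the assumptions}\label{s:consequences}
Fix an open set $\cU_1$ with $\cU\Subset\cU_1\Subset\cU'$. We first make the
dependence on $\omega$ linear.

\begin{lemm}\label{l:factor}
There are a self-adjoint $P\in\Pc$ and holomorphic families
$\cS(\omega),\cS'(\omega)\in\Pc$, all quantizing smooth symbols supported in $\cU'$, such that
on $\cU_1$
$$
\sigma(P)=p,\qquad \cP\equiv\cS(P-\omega)\cS,\qquad \cS\cS'\equiv\cS'\cS\equiv1 .
$$
\end{lemm}

\begin{proof}
By (A1) and (A3), $\mathbf p/(p-\omega)$ has a nonvanishing square root $s_0$ which is
holomorphic in $\omega$ and positive for real $\omega$. Start with $P=\Op(p)$ and
$\cS=\Op(s_0)$, cutting off all symbols outside a neighborhood of $\overline{\cU_1}$.
Suppose that the error is $h^jB(\omega)$. Then $b=\sigma(B)$ is real for real
$\omega$. Put $p_j=(b/s_0^2)|_{\omega=p}$ and define $s_j$ by
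$b=s_0^2p_j+2s_0s_j(p-\omega)$. Both are real for real $\omega$. Adding
$h^j\Op(p_j)$ to $P$ and $h^j\Op(s_j)$ to $\cS$ gains a power of $h$.
Finally let $\cS'$ be an elliptic parametrix of $\cS$.
\end{proof}

For $W\in\Pc$ microlocalized in $\cU$, put
$$
P_W=P+hW,\qquad \cP_W=\cP+h\cS W\cS,\qquad R_W=\cS\cP_W^{-1}\cS:L^2\to L^2 .
$$
The operator $\cP_W$ is a compact perturbation of $\cP$, so it has index zero. Our
estimates are uniform for $W$ in a bounded subset of a finite dimensional space. If
$A$ is microlocalized in $\cU_1$, then
\begin{equation}\label{e:local}
A\cS'\cP_W\equiv A(P_W-\omega)\cS,\qquad \cP_W\cS'A\equiv\cS(P_W-\omega)A .
\end{equation}
We use $R_W(\omega)$ only at points where $\|\cP_W^{-1}\|=O(h^{-2})$. At such points
\begin{equation}\label{e:inverse}
A(P_W-\omega)R_W\equiv A\equiv R_W(P_W-\omega)A .
\end{equation}

From now on, \emph{$A_\pm$, with or without primes, denote elements of $\Pc$
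microlocalized in $\cU\setminus\Gamma_\pm^I$.} By a partition of unity, every operator
microlocalized in $\cU\setminus K^I$ has the form $A_++A_-$.

\begin{lemm}\label{l:parametrix}
Given $A_\pm$, there are operators $M_+:\cH_2\to L^2$ and $M_-:L^2\to\cH_1$,
holomorphic in $\omega\in\cD$ and of norm $O(h^{-1})$, such that
\begin{equation}\label{e:parametrix}
A_+\cS\equiv M_+\cP_W,\qquad \cS A_-\equiv\cP_WM_- .
\end{equation}
If $B_\pm$ are microlocalized in $\cU$ and close enough to $\Gamma_\pm^I$, then
\begin{equation}\label{e:causal}
A_+R_WB_+\equiv0,\qquad B_-R_WA_-\equiv0 .
\end{equation}
How close depends only on a compact subset of $\cU\setminus\Gamma^I_\pm$ containing
$\WF(A_\pm)$, and not on $W$.
\end{lemm}

\begin{proof}
By a partition of unity we may assume that $\WF(A_\pm)$ is close to a single point.
If that point is not in $p^{-1}(I)$, both claims follow from \eqref{e:local} and an
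elliptic parametrix for $P_W-\omega$. Otherwise the point is not in $\Gamma_\pm$.
There is then $t>0$ such that the sets $e^{\mp sH_p}(\WF(A_\pm))$, $0\le s\le t$,
lie in $\cU_1\setminus\Gamma_\pm$, and the last of them misses $\overline\cU$. Put
$\mathcal T(s)=e^{-is(P_W-\omega)/h}$. By convexity, no forward trajectory goes from
$\cU$ to $e^{-tH_p}(\WF(A_+))$ or from $e^{tH_p}(\WF(A_-))$ to $\cU$. So by (A5) and
Egorov's theorem, for any $B$ microlocalized in $\cU$,
\begin{equation}\label{e:out}
A_+\mathcal T(t)\cS\cR'\cS B\equiv0,\qquad B\cS\cR'\cS\,\mathcal T(t)A_-\equiv0 .
\end{equation}
Define
\begin{align*}
M_+&=A_+\mathcal T(t)\cS\cR'+\frac ih\int_0^tA_+\mathcal T(s)\cS'\,ds,\\
M_-&=\cR'\cS\,\mathcal T(t)A_-+\frac ih\int_0^t\cS'\mathcal T(s)A_-\,ds .
\end{align*}
The difference $\cP_W-(\cP-i\cQ)$ is microlocalized in $\cU$. By \eqref{e:out}
and \eqref{e:local},
$$
M_+\cP_W\equiv A_+\mathcal T(t)\cS+A_+(1-\mathcal T(t))\cS=A_+\cS,
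$$
and likewise for $M_-$. Hence $A_+R_WB_+\equiv M_+\cS B_+$ and
$B_-R_WA_-\equiv B_-\cS M_-$. By \eqref{e:out} and Egorov's theorem, these are
negligible as soon as $\WF(B_\pm)$ misses the sets $e^{\mp sH_p}(\WF(A_\pm))$,
$0\le s\le t$.
\end{proof}

Put $L_t=e^{-tH_p}(\Gamma_+^I)$ for $t\ge0$. These compact sets decrease and have
intersection $K^I$, so they eventually lie in any neighborhood of $K^I$.

\begin{lemm}\label{l:measure}
Suppose that along a sequence $h\to0$ we have $\omega\in\cD$, $\|u\|_{\cH_1}=1$ and
$\|\cP_W(\omega)u\|_{\cH_2}=o(h)$. Pass to a subsequence so that
$h^{-1}\Im\omega\to\nu$, $\sigma(W)\to w$, and $v=\cS u$ has a defect measure $\mu$.
Then $\mu(\cU\setminus\Gamma_+^I)=0$, $\mu(L_0)>0$, and
\begin{gather}
\int H_pa\,d\mu=2\int(\nu-\Im w)\,a\,d\mu\qquad\text{for }a\in C^1_0(\cU_1),
\label{e:transport}\\
\mu(L_t)=\int_{L_0}\exp\Big(2\int_0^t(\nu-\Im w\circ e^{-sH_p})\,ds\Big)\,d\mu .
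\label{e:mass}
\end{gather}
\end{lemm}

\begin{proof}
By \eqref{e:parametrix}, $A_+v\to0$ for every $A_+$, which is the first claim. Let
$\mathcal Y$ be a smooth cutoff microlocalized in $\cU$ and equal to 1 near
$\WF(\cQ)\cup\WF(W)$. Then
$$
u\equiv\mathcal Yu+\cR'\big((1-\mathcal Y)\cP_Wu-[\cP,\mathcal Y]u\big).
$$
Since $[\cP,\mathcal Y]=O(h)$, this gives $1\le C\|Bv\|_{L^2}+o(1)$ for some $B$
microlocalized in $\cU$. Hence $\mu(\cU)>0$, and so $\mu(L_0)>0$.

By \eqref{e:local}, $(P+hW-\omega)v=o(h)$ microlocally on $\cU_1$. Inserting this in
$\langle\frac ih[P,\Op(a)]v,v\rangle$ gives \eqref{e:transport} for smooth $a$, and
then for $C^1$ functions by density. Integrating \eqref{e:transport} along the flow
gives \eqref{e:mass}.
\end{proof}

\begin{lemm}\label{l:damped}
If $\Im\sigma(W)<-C_0$ on $K^I$, then $\cP_W$ is invertible on $\cD$ for small $h$, and
$\|\cP_W^{-1}\|=O(h^{-1})$.
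\end{lemm}

\begin{proof}
Otherwise, as the index is zero, there is a sequence as in Lemma~\ref{l:measure}.
Since $\nu-\Im w>0$ on $K^I$, \eqref{e:mass} gives $\mu(L_t)\to\infty$. But $\mu$ is
finite.
\end{proof}

\section{Normally hyperbolic trapped sets}\label{s:nh}

\subsection{Dynamical assumptions}\label{s:dynamics}
We assume:
\begin{enumerate}
\item[(D1)] each of $\Gamma_\pm$ is the part in $\overline\cU$ of an orientable
$C^r$ hypersurface, where $r$ is large depending only on $n$;
\item[(D2)] these hypersurfaces meet transversely, and $K$ is symplectic;
\item[(D3)] $\nu_{\min}>0$.
\end{enumerate}
The rates are defined as follows. Let $\mathcal V_+$ be the symplectic complement of
$T\Gamma_+$, a line bundle. Then $\nu_{\min}$ is the largest and $\nu_{\max}$ the
smallest number such that for every $\eta>0$ there is $C$ with
\begin{equation}\label{e:rates}
C^{-1}e^{-(\nu_{\max}+\eta)t}\le\|de^{-tH_p}|_{\mathcal V_+}\|
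\le Ce^{-(\nu_{\min}-\eta)t}\quad\text{on }K,\quad t\ge0 .
\end{equation}

\subsection{Adapted coordinates}

\begin{lemm}\label{l:coordinates}
Near $K^I$ there are regular coordinates $(\rho,y,\varphi)\in K\times\mathbb R^2$ in which
$$
\Gamma_+=\{\varphi=0\},\quad \Gamma_-=\{y=0\},\quad H_\varphi=\partial_y,\quad
H_y=-\partial_\varphi,\quad p=p(\rho)+q\varphi,
$$
and the symplectic volume of $T^*X$ is $d\Vol_\sigma(\rho)\,dy\,d\varphi$. The
regular function $q$ vanishes at $y=0$, and $c:=\partial_yq$ satisfies
\begin{equation}\label{e:c}
\nu_{\min}-\varepsilon<c<\nu_{\max}+\varepsilon\quad\text{on }K^I .
\end{equation}
\end{lemm}

\begin{proof}
By (D1), $\Gamma_+$ has a defining function $\varphi_0$ near $K^I$. As $H_p$ is
tangent to $\Gamma_+$, we have $H_p\varphi_0=-c_0\varphi_0$ with $c_0$ regular. The
field $H_{\varphi_0}$ spans $\mathcal V_+$, and on $K^I$
$$
(e^{-tH_p})_*H_{\varphi_0}=H_{\varphi_0\circ e^{tH_p}}
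=\exp\Big(-\int_0^tc_0\circ e^{sH_p}\,ds\Big)H_{\varphi_0}.
$$
By \eqref{e:rates}, the average $c=t^{-1}\int_0^tc_0\circ e^{sH_p}\,ds$ satisfies
\eqref{e:c} for some large $t$. The defining function
$\varphi=\varphi_0\exp\big(-\int_0^t(1-s/t)\,c_0\circ e^{sH_p}\,ds\big)$ satisfies
$H_p\varphi=-c\varphi$.

By (D2), $H_\varphi$ is transverse to $\Gamma_-$ near $K^I$. Solve $H_\varphi y=1$
with $y|_{\Gamma_-}=0$. The fields $H_\varphi$ and $H_y$ commute, and
$(\rho,s,s')\mapsto e^{sH_\varphi-s'H_y}(\rho)$ defines the coordinates, with $y=s$ and
$\varphi=s'$. The formula for the volume holds on $K$, where $H_\varphi,H_y$ form a
symplectic basis of the complement of $TK$. It holds everywhere because both flows
preserve volume.

Finally, $\partial_yp=-H_p\varphi=c\varphi$, while $\partial_\varphi p=H_py$ vanishes
on $\Gamma_-$. Therefore $p=p(\rho)+\varphi\int_0^yc\,dy$.
\end{proof}

Note that $H_py=q$ on $\Gamma_+$. For small $\delta$ the boxes
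$$
V_\delta=\{\dist(p(\rho),I)<\delta,\ |y|<\delta,\ |\varphi|<\delta\}\Subset\cU
$$
form a basis of neighborhoods of $K^I$. In them
$\Gamma_+^I=\{\varphi=0,\ p(\rho)\in I\}$.

\subsection{The normal form}

\begin{prop}\label{l:normal}
There are self-adjoint operators $\Theta,Y,Q\in\Pc$ with principal symbols
$\varphi,y,q$ near $K^I$, an operator $W_0\in\Pc$ with $\sigma(W_0)|_K=0$, all four
microlocalized in $\cU$, and an operator $\tP\in\Psi$ with real principal symbol, such that
near $K^I$
\begin{equation}\label{e:normal}
P+hW_0\equiv\tP+Q\Theta,\qquad \tfrac ih[\Theta,Y]\equiv1,\qquad
[\tP,\Theta]\equiv[\tP,Y]\equiv0 .
\end{equation}
Moreover,
\begin{equation}\label{e:tP}
\|(\tP-\omega)^{-1}\|\le\frac C{h+|\Im\omega|}\qquad\text{if }
h^{-1}\Im\omega\notin(\nu_-,\nu_+).
\end{equation}
\end{prop}

\begin{proof}
We work in a small box $V_\delta$ and cut off all symbols outside it. Put
$\Theta=\Op(\varphi)$ and $Q=\Op(q)$. Start with $Y=\Op(y)$. If
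$\frac ih[\Theta,Y]=1+h^jB$, then $\sigma(B)$ is real. Subtracting $h^j\Op(a)$ from
$Y$, with $a$ real and $\partial_ya=\sigma(B)$, gains a power of $h$. Iteration gives
the second relation in \eqref{e:normal}.

Next start with $\tP=P-Q\Theta$. Its principal symbol $p(\rho)$ Poisson commutes with
$\varphi$ and $y$. So for $j=1$ we have
$$
\tfrac ih[\Theta,\tP]=h^jB_1,\qquad \tfrac ih[Y,\tP]=-h^jB_2,\qquad B_1,B_2\in\Psi .
$$
Suppose that this holds for some $j\ge1$. As $[\Theta,Y]$ is scalar, the Jacobi identity
gives $\partial_\varphi\sigma(B_1)=\partial_y\sigma(B_2)$. Hence there is a regular $a$ with
$$
\partial_ya=\sigma(B_1),\qquad\partial_\varphi a=\sigma(B_2),\qquad a|_{y=\varphi=0}=0 .
$$
Subtracting $h^j\Op(a)$ from $\tP$ replaces $j$ by $j+1$. We let $hW_0$ be the sum of
the corrections. This proves \eqref{e:normal}.

Put $Z=\frac ih[\Theta,Q]$, so that $\sigma(Z)=c$ near $K^I$. The operator
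$h^{-1}\Im\tP=\Im W_0-Z/2$ has principal symbol $-c/2\in(\nu_-,\nu_+)$ on $K^I$.
Modify it outside a neighborhood of $K^I$ so that this symbol takes values in a
compact subset of $(\nu_-,\nu_+)$ everywhere. For small $h$, the numerical range of
$h^{-1}\Im\tP$ then lies in a fixed compact subinterval of $(\nu_-,\nu_+)$. This gives
\eqref{e:tP}.
\end{proof}

\section{Resolvent estimates}\label{s:resolvent}

Neither theorem concerns $|\Im\omega|>(\nu_{\min}-\varepsilon)h$, so from now on we
assume $C_0\le\nu_{\min}-\varepsilon$. In this section $W=zW_0$, with $z$ in a
bounded subset of $\mathbb C$. By \eqref{e:c} and Lemma~\ref{l:damped},
$$
R^\flat:=R_{W-iZ}\quad\text{is holomorphic and $O(h^{-1})$ on }\cD,\qquad
Z=\tfrac ih[\Theta,Q].
$$
Near $K^I$ we have $P_{W_0}\equiv\tP+Q\Theta$ and $P_{W_0-iZ}\equiv\tP+\Theta Q$,
hence $P_{W_0-iZ}\Theta\equiv\Theta P_{W_0}$. Thus for some fixed $A_\pm$,
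$$
(P_{W-iZ}-\omega)\Theta\equiv\Theta(P_W-\omega)+hA_++hA_-+h(z-1)[W_0,\Theta].
$$
Apply $R^\flat$ and use \eqref{e:inverse} and \eqref{e:causal}. If $\delta_0>0$ is
small enough, then for every $B$ microlocalized in $V:=V_{3\delta_0}$ we get
\begin{equation}\label{e:Theta}
B\Theta\equiv BR^\flat\big(\Theta(P_W-\omega)+hA_++h(z-1)[W_0,\Theta]\big).
\end{equation}
We fix such a $\delta_0$, for which also the conclusions of \S\ref{s:nh} hold near
$\overline V$. Theorem~\ref{t:gaps} is the case $z=0$ of the next statement.

\begin{prop}\label{l:gaps}
We have $\|\cP_{zW_0}(\omega)^{-1}\|=O(h^{-2})$ in the region \eqref{e:gaps},
locally uniformly in $z\in\mathbb C$.
\end{prop}

\begin{proof}
Otherwise there is a sequence as in Lemma~\ref{l:measure} with $\|\cP_Wu\|=O(h^2)$.
For it, $w|_K=0$, $\nu\ge-(\nu_{\min}-\varepsilon)$ and $\nu\notin(\nu_-,\nu_+)$.

By \eqref{e:parametrix}, $A_+v=O(h)$. So each term in the parentheses in
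\eqref{e:Theta} is $O(h^2)$ when applied to $v$, and $B\Theta v=O(h)$. Take
$B\equiv1$ on $V_{2\delta_0}$. For real regular $b$ supported in $V_{2\delta_0}$,
\begin{equation}\label{e:sobolev}
\Big|\int\partial_yb\,d\mu\Big|
=\lim\big|\langle\tfrac ih[\Theta,\Op(b)]v,v\rangle\big|
\le\limsup\tfrac2h\|B\Theta v\|\,\|\Op(b)v\|\le C\|b\|_{L^2(\mu)},
\end{equation}
with $C$ independent of $b$.

Let $e\in C_0^\infty((-2,2);[0,1])$ equal 1 on $[-1,1]$. For small $\delta$, let
$a$ be $e(y/\delta)$ times a fixed cutoff which is supported in $V_{2\delta_0}$ and equals 1
on $V_{\delta_0}$. On $\Gamma_+^I\cap V$, which carries $\mu|_V$, we have
$H_pa=q\,\partial_ya=\partial_y(qa)-ca$. By \eqref{e:transport} and \eqref{e:sobolev},
and since $q=O(y)$,
$$
\Big|\int(2\nu+c-2\Im w)\,a\,d\mu\Big|=\Big|\int\partial_y(qa)\,d\mu\Big|
\le C\delta\Big(\int a\,d\mu\Big)^{1/2}.
$$
By \eqref{e:c}, the function $2\nu+c-2\Im w$ is either positive on all of $K^I$ or
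negative on all of $K^I$. Hence $\mu(V_\delta)\le\int a\,d\mu=O(\delta^2)$.

Choose $\lambda$ with $\nu_{\min}-\varepsilon<\lambda<\min_{K^I}c$. On $\Gamma_+$ we
have $H_py=(c+O(y))y$. So for large $t$, $L_t\subset V_\delta$ with
$\delta=Ce^{-\lambda t}$, and $\mu(L_t)=O(e^{-2\lambda t})$. But \eqref{e:mass} gives
$\mu(L_t)=e^{(2\nu+o(1))t}$, and $\nu>-\lambda$. This is a contradiction.
\end{proof}

\section{Trace formula}\label{s:trace}

We now assume the hypotheses of Theorem~\ref{t:weyl}. By Theorem~\ref{t:gaps},
decreasing $\varepsilon$ does not change the number to be computed, so we may assume
$|\nu_-|<C_0\le\nu_{\min}-\varepsilon$.

Fix a real $\chi\in C_0^\infty((\alpha_0,\alpha_1))$. Let $\gamma$ consist of the real
line, oriented to the right, and the line $\Im\omega=h\nu_-$, oriented to the left. Put
$$
\mathcal I(M)=\frac1{2\pi i}\int_\gamma\tilde\chi(\omega)M(\omega)\,d\omega .
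$$
Stokes' formula between the two lines shows that $\mathcal I(M)=O(h^\infty)$ if $M$ is
holomorphic and polynomially bounded on $\cD$. Stokes' formula outside them, with
\eqref{e:tP}, shows that $\mathcal I((\tP-\omega)^{-1})$ is the operator $\chi(\tP)$ of
Lemma~\ref{l:functional}.

In this section $z=1$. We write $R=R_{W_0}$ and $\Pi=\mathcal I(R)$; by
Proposition~\ref{l:gaps}, $\|\Pi\|=O(h^{-2})$. Fix $\cX\in\Pc$ microlocalized in
$V_{\delta_0}$ with $\cX\equiv1$ near $K^I$.

\begin{prop}\label{l:main}
$(2\pi h)^{n-1}\Tr(\cX\Pi)\to\int_K\chi(p)\,d\Vol_\sigma$ as $h\to0$.
\end{prop}

Put $U(s)=e^{-is\Theta/h}$ and $s_0=2\delta_0$. We use Egorov's theorem in the
following form. If $A$ is microlocalized in $V_{\delta_0}$ and $|s|\le s_0$, then
$U(-s)AU(s)$ is microlocalized in the translate of $\WF(A)$ by $-s$ in the variable
$y$. This translate lies in $V$.

\begin{lemm}\label{l:trace}
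If $A\in\Pc$ is microlocalized in $V_{\delta_0}$, then
$$
(2\pi h)^{n-1}\int_{-s_0}^{s_0}\Tr(AU(s))\,ds\to
\iint\sigma(A)(\rho,y,0)\,dy\,d\Vol_\sigma(\rho).
$$
\end{lemm}

\begin{proof}
The left side equals $(2\pi)^{-1}\int_{|\tau|\le s_0/h}m_h(\tau)\,d\tau$, where
$m_h(\tau)=(2\pi h)^n\Tr(Ae^{-i\tau\Theta})$. Expanding the exponential in a power
series gives $m_h(\tau)\to\int\sigma(A)e^{-i\tau\varphi}$ for each $\tau$.

Since $\frac ih[\Theta,Y]\equiv1$ on $V$, we have $AU(s)Y\equiv A(Y-s)U(s)$. Taking
traces, $s\Tr(AU(s))\equiv\Tr([A,Y]U(s))$. Applying this twice gives
$s^2\Tr(AU(s))=O(h^{2-n})$. Thus $|m_h(\tau)|\le C/(1+\tau^2)$ for $|\tau|\le s_0/h$.
Dominated convergence and Fourier inversion finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{l:main}]
By \eqref{e:Theta} and \eqref{e:inverse}, for $B$ microlocalized in $V$ and
$\omega\in\gamma\cap\cD$,
\begin{equation}\label{e:ThetaR}
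B\Theta R\equiv BR^\flat(\Theta+hA_+R).
\end{equation}
If $A$ is microlocalized in $\cU\setminus\Gamma_+^I$, then by \eqref{e:parametrix}
$AR$ agrees with the holomorphic family $M_+\cS$ up to a negligible term. In particular
the right side of \eqref{e:ThetaR} is holomorphic up to a negligible term. So for all
such $A$ and $B$,
\begin{equation}\label{e:range}
A\Pi\equiv0,\qquad B\Theta\Pi\equiv0 .
\end{equation}

Let $\theta\in C^\infty(\mathbb R)$ equal 0 on $(-\infty,-1]$ and 1 on $[1,\infty)$.
Let $\delta<\delta_0/3$ be small; it is chosen in Step 2. Let $H\in\Pc$ quantize a
function equal to $\theta(y/\delta)$ on $V$. Let $\cX_1\in\Pc$ be microlocalized in
$V_{3\delta}$, with $\cX_1\equiv1$ on $V_{2\delta}$. Define
$$
\Phi=\tfrac ih[\Theta,H],\qquad
G_0=\int_{-s_0}^{s_0}U(s)\Phi\cX_1\,ds,\qquad G=\cX G_0 .
$$

\smallskip\noindent\textbf{Step 1:} $\cX\Pi\equiv G\Pi$.
In $V$ we have $H\equiv1$ for $y>\delta_0$ and $H\equiv0$ for $y<-\delta_0$. Hence
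$$
\int_{-s_0}^{s_0}\cX U(s)\Phi U(-s)\,ds
=\cX U(-s_0)HU(s_0)-\cX U(s_0)HU(-s_0)\equiv\cX .
$$
Apply this to $\Pi$. For $s'$ between $0$ and $s$ we can write
$\cX U(s)\Phi U(-s')=U(s-s')B$ with $B$ microlocalized in $V$. By \eqref{e:range},
the derivative of $\cX U(s)\Phi U(-s')\Pi$ in $s'$ is negligible, so the factor
$U(-s)$ can be dropped. Next, $\WF(\Phi(1-\cX_1))\cap V$ lies in
$\{|y|\le\delta\}\setminus V_{2\delta}$, which misses $\Gamma_+^I$. By
\eqref{e:range} again, $\Phi$ can be replaced by $\Phi\cX_1$. This proves the claim.

\smallskip\noindent\textbf{Step 2:} $E\Pi G\equiv\chi(\tP)EG$ for a suitable
cutoff $E$.
The commutator $[\Theta,\cX]$ vanishes near $K^I$, so it has the form $A_+'+A_-'$. By
\eqref{e:causal} there is $\delta_1<\delta_0$ such that $BR^\flat A_-'\equiv0$ for all
$B$ microlocalized in $V_{3\delta_1}$. Put $E=\cX_0\,e(Y)$, where $\cX_0\in\Pc$ is
microlocalized in $V_{3\delta_1}$ with $\cX_0\equiv1$ on $V_{2\delta_1}$, and
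$e\in C_0^\infty((-\delta_1,\delta_1))$ equals 1 near $0$. By
Lemma~\ref{l:functional} and \eqref{e:normal}, $E\equiv1$ near $K^I$, and
$$
[\tP,E]\equiv[\tP,\cX_0]\,e(Y)=:A_+''
$$
is microlocalized away from $\Gamma_+^I$.

We now choose $\delta$. The operators $A_+$, $A_+'$, $A_+''$ and $E$ do not depend on it.
We have $G_0\equiv B_+G_0$ and $G\equiv B_+G$ for some $B_+$ microlocalized in
$V\cap\{|\varphi|<3\delta,\ \dist(p(\rho),I)<3\delta\}$. For small $\delta$ this set
is as close to $\Gamma_+^I$ as we wish. So by \eqref{e:causal} we can arrange that
\begin{equation}\label{e:choice}
A_+RG\equiv0,\qquad A_+'G_0\equiv0,\qquad A_+''RG\equiv0,\qquad
E\equiv\cX\equiv1\text{ on }V_{3\delta}.
\end{equation}

Since $\Theta U(s)=ih\,\partial_sU(s)$, we have
$$
\Theta G=[\Theta,\cX]G_0+ih\cX\big(U(s_0)-U(-s_0)\big)\Phi\cX_1\equiv A_-'G_0 ;
$$
the boundary terms are negligible by Egorov's theorem. Then \eqref{e:ThetaR},
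\eqref{e:choice} and the choice of $\delta_1$ give
$EQ\Theta RG\equiv EQR^\flat A_-'G_0\equiv0$. By \eqref{e:inverse}, \eqref{e:normal}
and \eqref{e:choice},
$$
EG\equiv E(\tP+Q\Theta-\omega)RG\equiv(\tP-\omega)ERG .
$$
Apply $(\tP-\omega)^{-1}$ and then $\mathcal I$ to obtain the claim.

\smallskip\noindent\textbf{Step 3.}
As $G\equiv GE$, the first two steps and cyclicity of the trace give
$$
\Tr(\cX\Pi)\equiv\Tr(GE\Pi)=\Tr(E\Pi G)\equiv\Tr(\chi(\tP)EG)
=\int_{-s_0}^{s_0}\Tr(AU(s))\,ds,
$$
where $A=\Phi\cX_1\chi(\tP)E\cX$. On $\{\varphi=0\}$ we have
$\sigma(A)=\chi(p(\rho))\,\partial_y(\theta(y/\delta))$, whose integral in $y$ is
$\chi(p(\rho))$. Lemma~\ref{l:trace} completes the proof.
\end{proof}

\section{Weyl law for resonances}\label{s:weyl}

Take $Z_1\in\Pc$ whose principal symbol is real and greater than $C_0$ on $K^I$. We
require it to be microlocalized in a small neighborhood of $K^I$, which depends only on
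$\cX$ and is specified in the proof of Lemma~\ref{l:g1}. By Lemma~\ref{l:damped},
$$
F_z(\omega)=\det\big(\cP_{zW_0}\cP_{zW_0-iZ_1}^{-1}\big)
=\det\big(1+ihZ_1R_{zW_0-iZ_1}\big)
$$
is holomorphic in $\omega\in\cD$, and in $z$ on any fixed disk, for small $h$.

The zeros of $F_0$ are the resonances. Their orders are the multiplicities
\eqref{e:mult}, because
$$
\partial_\omega F_0/F_0
=\Tr\big(\cR\,\partial_\omega\cP-\cP_{-iZ_1}^{-1}\partial_\omega\cP_{-iZ_1}\big)
$$
and the second term in the parentheses is holomorphic.

On $\gamma\cap\cD$ we have $1/F_z=\det(1-ihZ_1R_{zW_0})$. The inequality
$|\det(1+T)|\le\exp\|T\|_{\Tr}$, Lemma~\ref{l:damped} and Proposition~\ref{l:gaps} give
\begin{equation}\label{e:F}
|F_z|\le e^{Ch^{-n}}\text{ on }\cD,\qquad
|F_z|\ge e^{-Ch^{-n-1}}\text{ on }\gamma\cap\cD .
\end{equation}
Here and below all bounds are locally uniform in $z$. In particular,
$$
g(z):=-\mathcal I(\partial_\omega F_z/F_z)
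$$
is holomorphic in $z$.

\begin{lemm}\label{l:g1}
$g(1)\equiv\Tr(\cX\Pi)$.
\end{lemm}

\begin{proof}
Write $P_1=P_{W_0-iZ_1}$, $R_1=R_{W_0-iZ_1}$ and $T=ih(1-ihZ_1R)Z_1$. On
$\gamma\cap\supp\tilde\chi$, the resolvent identity $R_1-R=ihR_1Z_1R=ihRZ_1R_1$ gives
\begin{equation}\label{e:T}
\partial_\omega F_1/F_1=\Tr(T\,\partial_\omega R_1),\qquad R_1TR_1=R_1-R .
\end{equation}
This set is at distance at least $h/C$ from $\partial\cD$. By Cauchy's estimates we may
differentiate the relation $\cX(P_1-\omega)R_1\equiv\cX$, which gives
$\cX(P_1-\omega)\partial_\omega R_1\equiv\cX R_1$. Applying $R_1$ and using
\eqref{e:inverse},
$$
R_1\cX R_1\equiv\cX\,\partial_\omega R_1-R_1[P_1,\cX]\,\partial_\omega R_1 .
$$
Split $[P_1,\cX]$ as $A_++A_-$. The sets $\WF(A_\pm)$ lie in compact subsets of
$\cU\setminus\Gamma_\pm^I$ which depend only on $\cX$. By \eqref{e:causal} and Cauchy's
estimates, there is a neighborhood of $K^I$, depending only on $\cX$, such that every $B$
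microlocalized in it satisfies
$$
BR_1A_-\equiv0,\qquad A_+(\partial_\omega R_1)B\equiv0,\qquad B\cX\equiv B .
$$
We take $Z_1$ microlocalized in this neighborhood. Then
$Z_1(\partial_\omega R_1)Z_1\equiv Z_1R_1\cX R_1Z_1$, and the same holds with either
factor $Z_1$ replaced by such a $B$ equal to 1 near $\WF(Z_1)$. By \eqref{e:T},
$$
\partial_\omega F_1/F_1\equiv\Tr(TR_1\cX R_1)=\Tr(\cX R_1)-\Tr(\cX R).
$$
The first term on the right is holomorphic on $\cD$, so its integral $\mathcal I$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weyl}]
Let $\omega_j(z)$ be the zeros of $F_z$ in $\cD$ between the two lines of $\gamma$,
repeated according to order. By Theorem~\ref{t:gaps}, the $\omega_j(0)$ are exactly the
resonances in the band $I+ih[\nu_-,\nu_+]$.

We recall a consequence of the Poisson--Jensen formula~\cite[\S3.62]{Ti}. Let $f$ be
holomorphic in the unit disk, with $f(0)\ne0$ and $|f|\le e^M|f(0)|$. Then on each
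smaller concentric disk the number of zeros of $f$ and the $L^1$ norm of $f'/f$ are
$O(M)$. Using \eqref{e:F} and $|\nu_-|<C_0$, apply this to $O(h^{-1})$ disks of radius
$C_0h$ centered on the real line. We find that the following holds with $m=n+2$:
\begin{equation}\label{e:m}
\#\{j:\Re\omega_j(z)\in J\}=O(h^{-m})\quad
\text{for each compact }J\subset(\alpha_0,\alpha_1).
\end{equation}
We also find that the $L^1$ norm of $\partial_\omega F_z/F_z$ over the part of
$\supp\tilde\chi$ between the two lines is polynomially bounded. Since
$\bar\partial\tilde\chi=O(h^\infty)$ there, Stokes' formula gives
$g(z)=\sum_j\tilde\chi(\omega_j(z))+O(h^\infty)$.

Suppose that \eqref{e:m} holds for some $m$, locally uniformly in $z$. Since
$\Im\omega_j(z)=O(h)$,
$$
g(z)=\sum_j\chi(\Re\omega_j(z))+O(h^{1-m}).
$$
The sum is real, so $\Im g=O(h^{1-m})$. The Borel--Carath\'eodory
inequality~\cite[\S5.5]{Ti}, in the form
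$$
\max_{|z-1|\le a}|g(z)-g(1)|\le4\max_{|z-1|\le2a}|\Im g(z)|,
$$
shows that $g(z)=g(1)+O(h^{1-m})$. By Lemma~\ref{l:g1} and Proposition~\ref{l:main},
\begin{equation}\label{e:count}
\sum_j\chi(\Re\omega_j(z))
=(2\pi h)^{1-n}\Big(\int_K\chi(p)\,d\Vol_\sigma+o(1)\Big)+O(h^{1-m}).
\end{equation}
Taking $\chi\ge0$ equal to 1 on $J$, we see that \eqref{e:m} holds with $m$ replaced by
$\max(m-1,n-1)$. After three steps we reach $m=n-1$, and then the last term in
\eqref{e:count} is $O(h^{2-n})$.

Finally put $z=0$ in \eqref{e:count} and squeeze the indicator function of
$[\alpha_0',\alpha_1']$ between two functions $\chi$. Their integrals over $K$ can be made
arbitrarily close, because the sets $K\cap p^{-1}(\alpha_j')$ have measure zero.
\end{proof}

\begin{thebibliography}{Dy16}

\bibitem[CG]{CG} M. Ceki\'c and C. Guillarmou,
\emph{First band of Ruelle resonances for contact Anosov flows in dimension 3},
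Comm. Math. Phys. \textbf{386} (2021), 1289--1318.

\bibitem[DS]{DS} M. Dimassi and J. Sj\"ostrand,
\emph{Spectral asymptotics in the semi-classical limit},
Cambridge University Press, 1999.

\bibitem[Dy15]{Dy15} S. Dyatlov,
\emph{Resonance projectors and asymptotics for $r$-normally hyperbolic trapped sets},
J. Amer. Math. Soc. \textbf{28} (2015), 311--381; arXiv:1301.5633.

\bibitem[Dy16]{Dy16} S. Dyatlov,
\emph{Spectral gaps for normally hyperbolic trapping},
Ann. Inst. Fourier \textbf{66} (2016), 55--82; arXiv:1403.6401.

\bibitem[FT13]{FT13} F. Faure and M. Tsujii,
\emph{Band structure of the Ruelle spectrum of contact Anosov flows},
C. R. Math. Acad. Sci. Paris \textbf{351} (2013), 385--391.

\bibitem[FT21]{FT21} F. Faure and M. Tsujii,
\emph{Micro-local analysis of contact Anosov flows and band structure of the Ruelle
spectrum}, arXiv:2102.11196.

\bibitem[GS]{GS} C. G\'erard and J. Sj\"ostrand,
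\emph{R\'esonances en limite semiclassique et exposants de Lyapunov},
Comm. Math. Phys. \textbf{116} (1988), 193--213.

\bibitem[H\"o]{Ho} L. H\"ormander,
\emph{The spectral function of an elliptic operator},
Acta Math. \textbf{121} (1968), 193--218.

\bibitem[MM]{MM} A. S. Markus and V. I. Matsaev,
\emph{Comparison theorems for spectra of linear operators and spectral asymptotics},
Trudy Moskov. Mat. Obshch. \textbf{45} (1982), 133--181.

\bibitem[NZ]{NZ} S. Nonnenmacher and M. Zworski,
\emph{Decay of correlations for normally hyperbolic trapping},
Invent. Math. \textbf{200} (2015), 345--438.

\bibitem[Sj]{Sj} J. Sj\"ostrand,
\emph{Asymptotic distribution of eigenfrequencies for damped wave equations},
Publ. Res. Inst. Math. Sci. \textbf{36} (2000), 573--611.

\bibitem[SZ99]{SZ99} J. Sj\"ostrand and M. Zworski,
\emph{Asymptotic distribution of resonances for convex obstacles},
Acta Math. \textbf{183} (1999), 191--253.

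\bibitem[SZ02]{SZ02} J. Sj\"ostrand and M. Zworski,
\emph{Quantum monodromy and semi-classical trace formulae},
J. Math. Pures Appl. \textbf{81} (2002), 1--33.

\bibitem[Ti]{Ti} E. C. Titchmarsh,
\emph{The theory of functions}, second edition, Oxford University Press, 1939.

\bibitem[WZ]{WZ} J. Wunsch and M. Zworski,
\emph{Resolvent estimates for normally hyperbolic trapped sets},
Ann. Henri Poincar\'e \textbf{12} (2011), 1349--1385.

\bibitem[Zw]{Zw} M. Zworski,
\emph{Semiclassical analysis}, Graduate Studies in Mathematics \textbf{138},
American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
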